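# The classification of rime R-matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogievetsky and Popov introduced rime solutions of the Yang–Baxter equation and classified the strict ones. Martin and Rowell classified the opposite extreme, the ice solutions. We classify all invertible rime solutions in every finite dimension, with no strictness, Hecke or skew-invertibility assumption. For solutions of GL(n) type we give normal forms under arbitrary changes of basis. We deduce that exactly $2^{n-2}$ Belavin–Drinfeld triples of $\mathfrak{sl}_n$ can be rimed, namely the restrictions of the Cremmer–Gervais shift.

## 1. Introduction

Let $V$ be a complex vector space with basis $(e_i)_{i\in I}$, where $|I|=n$. Write $|ij\rangle=e_i\otimes e_j$ and let $P$ be the flip. A *solution* is an invertible $R\in\mathrm{End}(V\otimes V)$ with $R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}$. It is *rime* if
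$$R|ii\rangle=\alpha_i|ii\rangle,\qquad R|ij\rangle=a_{ij}|ji\rangle+b_{ij}|ij\rangle+c_{ij}|ii\rangle+d_{ji}|jj\rangle\quad(i\ne j).$$
Equivalently, $R$ preserves $W\otimes W$ for every coordinate subspace $W$. Our operator is the transpose of the one in [OP], whose $\alpha_{ij},\beta_{ij},\gamma_{ij},\gamma'_{ij}$ are our $a_{ij},b_{ij},c_{ij},d_{ji}$. A rime solution is *strict* if all $a_{ij}c_{ij}\neq0$. It is *ice*, or charge-conserving, if $c=d=0$.

**Previous results.**

* Ogievetsky and Popov [OP] classified the strict solutions. After a change of basis, the non-unitary ones become the Cremmer–Gervais matrix, and the unitary ones quantize a boundary $r$-matrix of Gerstenhaber and Giaquinto. They also found some non-strict examples, and listed the skew-invertible rime solutions for $n=2$.
* They showed that the empty and the Cremmer–Gervais Belavin–Drinfeld triples can be rimed, that is, have an R-matrix which is rime in some basis. A computer-aided argument showed that one triple for $n=4$ cannot.
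* Martin and Rowell [MR] classified the ice solutions for all $n$.

Other weakenings of the ice condition have been studied since. Additive charge conservation is solved for $n=3$ in [HMR], and charge conservation "with glue" is studied in [AMR, MR2]. To my knowledge, the general rime problem had not been solved for any $n\ge3$.

**New results.** Theorem A lists all rime solutions for all $n$, up to rescaling the basis vectors. It contains the classifications of [OP] and [MR] as special cases. Theorem B extends both normal form results of [OP] to all rime solutions of GL(n) type. Theorem C decides, for every Belavin–Drinfeld triple, whether it can be rimed.

## 2. The classification

Draw an *arrow* $i\to j$, with *head* $j$, when $c_{ij}\ne0$. The solutions are built in four steps. The word "nation" is borrowed from [MR].

**Step 1: nations and layers.** Partition $I$ into *nations*, and each nation into a totally ordered set of *layers*. Give each nation two numbers $x,y\in\mathbb C^\times$, and put $\beta=x+y$. Give each of its layers a *colour* $\alpha\in\{x,y\}$. Put $\bar\alpha=\beta-\alpha$, and set $\alpha_i=\alpha$ on the layer.

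Write $i<j$ if $i,j$ lie in one nation and the layer of $i$ precedes that of $j$. In this case set $b_{ij}=\beta$ and $b_{ji}=0$. Between nations set $b=c=d=0$.

**Step 2: inside a layer.** Each layer has one of three types. Layers of type S or T have at least two points, and on them we put $\phi_i=1$.

* **L.** Choose distinct numbers $\mu_i$ with $\phi_i:=1+\beta\mu_i\ne0$, and set
$$b_{ij}=\frac{\phi_i}{\mu_i-\mu_j},\qquad a_{ij}=\alpha-b_{ji},\qquad d_{ij}=-c_{ij}=b_{ij}.$$
* **S.** $R$ is the scalar $\alpha$ on the layer.
* **T.** Set $a_{ij}=0$, $b_{ij}=\bar\alpha$ and $d_{ij}=-xy/c_{ji}$, where $c_{ij}\in\{\alpha,-\bar\alpha\}$. If $x=y$, these choices are arbitrary. Otherwise split the layer into ordered blocks. Take $c_{ij}=\alpha$ if the block of $i$ precedes that of $j$, and $c_{ij}=-\bar\alpha$ if it follows. Inside each block take $c$ constant, with either value.

**Step 3: arrows between layers.** A *cell* is an L-layer, a T-layer, or one point of an S-layer. For $i,j$ in different layers of a nation, set
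$$c_{ij}=g_{ij}\ \ (i<j),\qquad c_{ij}=g_{ij}\,\phi_i/\phi_j\ \ (i>j). \tag{1}$$
Here $g_{ij}\in\mathbb C$ depends only on the cells of $i$ and $j$, and vanishes if $j$ lies in an S-layer.

* If $\beta=0$, require $g_{ij}g_{jk}=0$ whenever both factors are defined.
* If $\beta\ne0$, choose $g$ between adjacent layers so that all arrows between two given layers point the same way. If $r\ge1$ layers separate $i$ from $k$, take points $j_1,\dots,j_r$ in them, in order from $i$ to $k$, and set
$$g_{ik}=(\mp\beta)^{-r}g_{ij_1}g_{j_1j_2}\cdots g_{j_rk}\qquad(\text{upper sign if }i<k). \tag{2}$$

We impose two restrictions.

* **(R1)** If $i\to j$ and $i\to k$, then $\alpha_j=\alpha_k$. This includes arrows inside layers.
* **(R2)** If a T-layer contains an end of an arrow $h\to k$ with $h<k$, then $c\equiv-\bar\alpha$ on that layer. If it contains an end of such an arrow with $h>k$, then $c\equiv\alpha$ on it.

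**Step 4: the remaining entries.** A *cluster* is a connected component of the graph of arrows. By construction, $i\to j\to k$ with $i\ne k$ implies $i\to k$. So by (R1) all heads in a cluster have the same colour $\kappa$. Let $i,j$ lie in different layers.

* If they lie in one cluster, set $a_{ij}=\kappa-b_{ji}$.
* Otherwise choose $a_{ij}\in\mathbb C^\times$, with $a_{ij}=a_{kj}$ whenever $i\to k$. The product $a_{ij}a_{ji}$ must equal $-xy$ inside a nation. Between nations it must depend only on the two nations.

In both cases set $d_{ij}=(b_{ji}-\alpha_i)c_{ij}/a_{ij}$.

**Theorem A.** *An invertible rime operator is a solution if and only if, after rescaling the basis vectors, it is given by Steps 1–4. On each nation it satisfies $(R-x)(R-y)=0$.*

Every strict solution is a single L-layer, and the ice solutions are those without arrows. A T-layer with constant $c$ is the Dăscălescu–Nichita operator [DN] of a coalgebra spanned by group-like elements. The case $x=y=1$ of type T gives the solutions
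$$R|ij\rangle=|ij\rangle+s_{ij}\bigl(|ii\rangle-|jj\rangle\bigr)$$
with $n(n-1)$ independent signs $s_{ij}$.

## 3. The equations

For $i\ne j$ put
$$\beta_{ij}=b_{ij}+b_{ji},\quad m_{ij}=a_{ij}a_{ji},\quad \delta_{ij}=b_{ij}-a_{ij},\quad \chi_{ij}(z)=(z-b_{ij})(z-b_{ji})-m_{ij}.$$
A rime operator is block triangular. It is invertible exactly when all $\alpha_i\ne0$ and all $\chi_{ij}(0)\ne0$. Call the pair $\{i,j\}$ *flat* if $a_{ij}=a_{ji}=0$.

The *mirror* $R\mapsto PRP$ preserves solutions. It exchanges $a_{ij}\leftrightarrow a_{ji}$, $b_{ij}\leftrightarrow b_{ji}$ and $c_{ij}\leftrightarrow d_{ij}$.

Applying the braid relation to basis vectors and comparing coefficients gives the following two lists, together with their images under the mirror and under permutations of indices. Compare [OP, Appendix A].

**Two indices.** Write $a=a_{ij}$, $a'=a_{ji}$, and likewise for $b,c,d$. Write $\alpha=\alpha_i$ and $\alpha'=\alpha_j$.
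$$\begin{aligned}
&\text{(P1)}&& ac(a+b'-\alpha')=ac(a'+b-\alpha')=ac(c'+d')=0,\\
&\text{(P2)}&& c\,[a(c+d)+(\alpha-\alpha')c]=0,\\
&\text{(P3)}&& a(bb'+cd')=a(bb'-cc')=0,\\
&\text{(P4)}&& aa'b+(b-\alpha)(\alpha b+cd')=0,\\
&\text{(P5)}&& abd+c(\alpha b+cd')=0,\\
&\text{(P6)}&& a'dd'-acc'+bb'(b-b')=0,\\
&\text{(P7)}&& cd(a+b'-a'-b)=0,\\
&\text{(P8)}&& ad(\alpha'-a)+c\,[c'd+b'(\alpha+b-b')]=0,\\
&\text{(P9)}&& d\,[\alpha(a+b-\alpha)+dd'-bb']=c\,[\alpha(a'+b'-\alpha)+cc'-bb'].
\end{aligned}$$

**Three distinct indices $i,j,k$.** Put
$$B_{ijk}=b_{ij}b_{jk}+b_{ji}b_{ik}-b_{ik}b_{jk},\qquad X=b_{jk}c_{ij}+c_{ik}d_{kj},\qquad Y=c_{ik}d_{ki}+\alpha_ib_{ik},$$
$$\begin{aligned}
D_1&=c_{ij}c_{jk}+c_{ik}(a_{jk}-a_{ji}),& D_2&=c_{ij}c_{jk}+c_{ik}(b_{jk}-b_{ji}),\\
D_3&=c_{ij}d_{jk}+c_{ik}(a_{kj}-a_{ij}),& D_4&=c_{ij}d_{jk}+c_{ik}(b_{kj}-b_{ij}).
\end{aligned}$$
The equations are
$$\begin{aligned}
&\text{(A)}&& c_{ij}d_{ik}(\delta_{ij}-\delta_{ki})=0,\\
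&\text{(B)}&& a_{ij}B_{ijk}=0,\\
&\text{(C)}&& b_{ik}(m_{ij}-m_{jk})+b_{ij}b_{jk}(b_{ij}-b_{jk})=0,\\
&\text{(D)}&& a_{ji}D_1=a_{ij}D_1=a_{ij}D_2=a_{ij}D_3=a_{ij}D_4=0,\\
&\text{(E)}&& c_{ik}\,[a_{ij}d_{ij}+c_{ij}(\alpha_i+a_{ik}-a_{jk})-X]-c_{ij}^2c_{jk}=0,\\
&\text{(F)}&& a_{ij}b_{ik}d_{ij}+(b_{ij}-b_{ik})X+c_{ij}Y=0,\\
&\text{(G)}&& a_{ji}X+d_{ij}\,[Y+b_{ik}(b_{ji}-b_{ik})]=0.
\end{aligned}$$
Let $B^*$ be the mirror of $B$. Since $B_{ijk}=B_{jik}$, we have $B_{ijk}=B^*_{ijk}=0$ whenever $\{i,j\}$ is not flat.

The next lemma is essentially [OP, Appendix B], without the assumption of skew-invertibility.

**Lemma 1.** *Up to exchanging $i$ and $j$, the rime solutions on two indices are the invertible operators of the following types.*

* *Type 0: $c=c'=d=d'=bb'=0$, and either $\beta_{ij}=0$ or $\chi_{ij}(\alpha)=\chi_{ij}(\alpha')=0$.*
* *Type 1: $cd\ne0$, $c'=d'=bb'=0$, $a+b'=a'+b=\alpha'$, $\chi_{ij}(\alpha)=0$ and $ad=(b'-\alpha)c$.*
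* *Type 2: not flat, $a+b'=a'+b=\alpha=\alpha'$, $d=-c$, $d'=-c'$ and $cc'=bb'\ne0$.*
* *Type S: scalar.*
* *Type T: flat, $\alpha=\alpha'$, $b=b'$, $cd'=c'd=-\alpha b$ and $cc'\in\{\alpha^2,b^2,-\alpha b\}$.*

*Proof.* Suppose the pair is flat. Then $bb'\ne0$, and (P6) gives $b=b'$. By (P5) and its images, either $c=d'=0$ or $cd'=-\alpha b=-\alpha'b$. The same holds for $c',d$. If $c=d'=0$, then (P4) gives $b=\alpha=\alpha'$, and (P9) gives $d=0$. So the pair is scalar, and likewise if $c'=d=0$. In the remaining case (P9) becomes $(cc'-\alpha^2)(cc'-b^2)(cc'+\alpha b)=0$.

Suppose the pair is not flat. Then (P3) gives $cc'=dd'=bb'$. If $bb'\ne0$, then (P1) and its images give type 2.

If $bb'=0$, then $aa'\ne0$, and (P3) also gives $cd'=c'd=0$. So we may assume $c'=d'=0$. If $c=d=0$, then (P4) gives type 0. Otherwise, by the mirror, assume $c\ne0$. Then (P1) and (P2) give $a+b'=a'+b=\alpha'$ and $ad=(b'-\alpha)c$. If $d=0$, then $b'=\alpha$ and the mirror of (P5) fails. So $d\ne0$, and by the mirror $a'c=(b-\alpha)d$. Multiplying the two relations gives $\chi_{ij}(\alpha)=0$.

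The converse follows by substitution. ∎

Thus, in any solution, $i\to j$ is equivalent to $d_{ij}\ne0$. If $i\to j$, then $\delta_{ij}=\delta_{ji}$. If in addition the pair is not flat, this value is $\beta_{ij}-\alpha_j$, and both $\alpha_i$ and $\alpha_j$ are roots of $\chi_{ij}$. Every non-flat pair satisfies
$$a_{ij}d_{ij}=(b_{ji}-\alpha_i)c_{ij},\qquad a_{ji}c_{ij}=(b_{ij}-\alpha_i)d_{ij},\qquad c_{ij}d_{ji}=-b_{ij}b_{ji}. \tag{3}$$

## 4. Every solution is on the list

Let $R$ be a rime solution. The rescaling $e_i\mapsto w_ie_i$ multiplies $c_{ij}$ and $d_{ij}$ by $w_j/w_i$ and fixes the other coefficients.

**Lemma 2.** *Let $\{i,j\}$ be non-flat and $k\ne i,j$.*

1. *If $i\to j\to k$, then $i\to k$, $b_{ji}\ne b_{jk}$ and $b_{ij}\ne b_{kj}$.*
2. *If $i\to k$, then $\delta_{ji}=\delta_{jk}$ and $\delta_{ij}=\delta_{kj}$.*
3. *If $i\to k$ but not $i\to j\to k$, then $(a_{ij},a_{ji},b_{ij},b_{ji})=(a_{kj},a_{jk},b_{kj},b_{jk})$.*

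*Proof.* The statements are mirror invariant, so assume $a_{ij}\ne0$. They then follow from $D_1=D_2=D_3=D_4=0$. ∎

### 4.1. Layers

**Lemma 3.** *Together with equality, each of the relations "$\{i,j\}$ is flat" and "$b_{ij}b_{ji}\ne0$" is an equivalence relation. On a class of the first, $b$ is constant. Call the classes of the second* layers. *For $i,k$ in different layers, $b_{ik}$ and $m_{ik}$ depend only on the layers.*

*Proof.* Let $\{i,k\}$ and $\{j,k\}$ be flat. Equation (C) for $(i,k,j)$ shows that they have the same $b$-value $t$. If $\{i,j\}$ were not flat, $B_{ijk}=0$ would give $\beta_{ij}=t$. Then (C) would give $m_{ij}=b_{ij}b_{ji}$, contradicting invertibility.

Next suppose $b_{ij}b_{ji}\ne0$ and $b_{jk}b_{kj}=0$. Then $m_{jk}\ne0$, and by the mirror we may assume $b_{kj}=0$. Now $B^*_{jki}=0$ gives $b_{ik}=b_{jk}$.

If $b_{ki}\ne0$, then (C) for $(k,j,i)$ gives $m_{ij}=m_{jk}\ne0$. This forces $0=B^*_{ijk}=b_{ij}b_{ki}$, which is impossible. So $b_{ki}=0=b_{kj}$. Finally, (C) for $(i,k,j)$ gives $m_{ik}=m_{jk}$. This proves transitivity and the last assertion. ∎

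Pairs inside a layer have type 2, S or T, so $\alpha_i$ has a constant value $\alpha$ on a layer. Pairs between layers have type 0 or 1, and both their $a$-coefficients are nonzero.

**Lemma 4.** *After rescaling, each layer is as in Step 2, with $(x,y)=(\alpha,\bar\alpha)$ for some $\bar\alpha\ne0$.*

*Proof.* A single point is an L-layer. Consider a layer with at least two points.

*Case 1: all its pairs are flat.* Let $t$ be the common $b$-value. Equation (F) reads $c_{ij}(c_{ik}d_{ki}+\alpha t)=0$. So a T-pair cannot meet an S-pair, and the pairs are all of type S or all of type T.

In the second case put $\bar\alpha=t$, $s=\alpha$ and $s'=-\bar\alpha$. Equation (E) and Lemma 1 say that
$$z_{ijk}:=\frac{c_{ij}c_{jk}}{c_{ik}}\in\{s,s'\},\qquad \omega_{ij}:=c_{ij}c_{ji}\in\{s^2,ss',s'^2\}. \tag{4}$$
Fix a point $o$ of the layer. If $s'=\pm s$, rescale so that all $c_{oj}=s$. Then all $c_{jk}\in\{s,s'\}$, as required.

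Otherwise $s^2,ss',s'^2$ are distinct. Write $i\equiv j$ if $\omega_{ij}=\sigma^2$ with $\sigma\in\{s,s'\}$. Since $z_{ijk}z_{jik}=z_{kij}z_{kji}=\omega_{ij}$, these four $z$'s then equal $\sigma$. If also $j\equiv k$, then $z_{ijk}$ shows that the two values of $\sigma$ agree, and $\omega_{ik}=z_{ikj}z_{kij}=\sigma^2$. So $\equiv$ partitions the layer into blocks, with one $\sigma$ for each block.

Rescale so that $c_{oj}=\sigma$ for $j\equiv o$, and $c_{oj}=s$ otherwise. Use $c_{jk}=z_{ojk}c_{ok}/c_{oj}$ and $c_{jk}c_{kj}=\omega_{jk}$. They show that $c=\sigma$ inside each block, and that $\{c_{jk},c_{kj}\}=\{s,s'\}$ between blocks. For $i\equiv j$ we have $c_{jk}/c_{ik}=z_{ijk}/c_{ij}=1$, so $c$ depends only on the blocks. A cycle $c_{ij}=c_{jk}=c_{ki}=s$ through three blocks would give $z_{ijk}=s^2/s'\notin\{s,s'\}$. Hence the relation $c=s$ totally orders the blocks, and the layer has type T.

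*Case 2: some pair is not flat.* For a flat pair $\{j,k\}$, Lemma 3 provides a point $i$ of the layer that is flat with neither $j$ nor $k$. Then $i\to k$, and Lemma 2(3) forces $j\to k$. So all pairs carry both arrows. By (A), $\delta$ has a constant value $\bar\alpha$. Non-flat pairs have $\beta_{ij}=\beta:=\alpha+\bar\alpha$, and $\alpha\bar\alpha=\chi_{ij}(0)\ne0$.

For $i,j,k$ as above, $B_{ijk}=0$ implies $b_{ij}\ne b_{ik}$. Also
$$0=B_{ijk}-B^*_{ijk}=(b_{ij}-b_{ik})(\beta_{jk}-\beta).$$
So $\beta_{jk}=\beta$, which means $b_{jk}=\bar\alpha=\alpha$. The equation $D_2+D_4=0$, or its mirror, gives $d_{jk}=-c_{jk}$. Thus flat pairs also satisfy the formulas of type 2.

Moreover, $B_{ijk}=0$ now reads $(b_{ij}-\alpha)(b_{ik}-\alpha)=\alpha^2$. If a third point were flat with $j$ and $k$, this would force $b_{ij}=b_{ik}$. So every triple contains a non-flat pair.

The rest follows [OP]. Since $\beta_{ij}$ is constant, $B_{ijk}$ is symmetric in all three indices, so it vanishes throughout the layer. Fix $o$, and put $\mu_o=0$ and $\mu_j=-1/b_{oj}$. Then $B_{ojk}=0$ gives $\mu_j\ne\mu_k$ and $b_{jk}=\phi_j/(\mu_j-\mu_k)$.

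Put $\xi_{ij}=-c_{ij}/b_{ij}$, so that $\xi_{ij}\xi_{ji}=1$. If $\{i,j\}$ is not flat, then $D_2=D_1=0$, and this gives $\xi_{ij}\xi_{jk}\xi_{ki}=1$. That identity therefore holds for all triples. Hence $\xi_{ij}=w_i/w_j$, and rescaling gives type L. ∎

In an L- or T-layer we have
$$\delta_{ij}=\bar\alpha,\qquad a_{ij}d_{ij}=-a_{ij}c_{ij},\qquad c_{ij}d_{ji}=-b_{ij}(\alpha-a_{ij})\ne0. \tag{5}$$

**Lemma 5.** *No arrow ends in an S-layer. Let $i\ne j$ lie in an L- or T-layer $\Lambda$, and let $k\notin\Lambda$. Then*
$$c_{ki}c_{ij}=(b_{ik}-b_{ij})c_{kj},\qquad c_{ij}c_{jk}=(\alpha-a_{ij}-b_{jk})c_{ik}. \tag{6}$$
*If $\beta_{ik}\ne0$, or if an arrow joins $k$ and $\Lambda$, then $\chi_{ik}=(z-\alpha)(z-\bar\alpha)$.*

*Proof.* If $\{i,j\}$ is scalar and $k\to j$, then $k$ lies in another layer. Lemma 2(3) makes $\{k,i\}$ flat, a contradiction.

The first formula in (6) is $D_2=0$ for $(k,i,j)$. It shows that $k$ points to all of $\Lambda$ or to none of it. So the arrows between $k$ and $\Lambda$ all point the same way. Hence $X=b_{ik}c_{ij}$ and $Y=\alpha b_{ik}$. Lemma 2(3), applied to the pair $\{i,k\}$ and the arrow $i\to j$, gives $a_{ik}=a_{jk}$. Now (E) and (5) give the second formula. In particular, all points of $\Lambda$ point to $k$ or none do.

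Under the last hypothesis, $\alpha$ is a root of $\chi_{ik}$ by Lemma 1. So it suffices to prove $\beta_{ik}=\alpha+\bar\alpha$. Equation (F) reads $b_{ik}(\alpha+\bar\alpha-b_{ik})=0$. With its mirror, this settles the case $\beta_{ik}\ne0$.

Let $\beta_{ik}=0$. If $k\to j$, Lemma 2(2) gives $\bar\alpha=\delta_{ij}=\delta_{ik}=-\alpha$.

If $i\to k$, then $\alpha_k=\pm\alpha$, and (A) gives $\bar\alpha=-\alpha_k$. We are done unless $\alpha_k=-\alpha$. In that case $d_{ik}=c_{ik}$ and $d_{jk}=c_{jk}$. Multiply the second formula in (6) by its mirror with $i,j$ exchanged. The result is $c_{ij}d_{ji}=(\alpha-a_{ij})^2$. Comparing with (5) again gives $\alpha+\bar\alpha=0$. ∎

### 4.2. Nations

Call two layers *related* if $\beta_{ik}\ne0$ between them, or if an arrow joins them. Define the nations as the connected components of this relation.

**Lemma 6.** *If $i,j,k$ lie in three different layers, and the layers of $i$ and $k$ are related, then $\chi_{ij}=\chi_{jk}$.*

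*Proof.* Suppose $\beta_{ik}\ne0$, say $b_{ik}\ne0$. Then
$$0=B_{ijk}-B^*_{jki}=b_{ik}(\beta_{ij}-\beta_{jk}).$$
So $\beta_{ij}=\beta_{jk}$. The second term of (C) therefore vanishes, and $m_{ij}=m_{jk}$.

Suppose $\beta_{ik}=0$. By Lemma 3 we may assume $i\to k$. Lemma 2(3) gives the result unless $i\to j\to k$. In that case Lemma 2(1), with $b_{ij}b_{ji}=b_{jk}b_{kj}=0$, shows that $\beta_{ij}$ and $\beta_{jk}$ are both nonzero. The first paragraph, applied to the layers of $i$ and $j$, then gives $\beta_{ik}=\beta_{jk}\ne0$, a contradiction. ∎

By Lemma 6, $m_{ij}$ between two nations depends only on the nations.

Inside a nation, $\chi$ is the same for all pairs of distinct layers. Indeed, one layer of a pair can be moved along a shortest path until the two are related. Two related pairs with a common layer both have the same $\chi$ as the third side of their triangle.

Write this polynomial as $(z-x)(z-y)$. For a nation with one layer, take $x,y$ from Lemma 4. By Lemmas 1 and 5, the colours and the layers agree with Steps 1 and 2 for these $x,y$.

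If $\beta\ne0$, order the layers by declaring $i<j$ when $b_{ij}=\beta$. This is transitive because $B_{ijk}=0$. If $\beta=0$, choose any order.

### 4.3. Steps 3 and 4

Suppose a T-layer meets an arrow $h\to k$ between layers. By (6), its $c_{ij}$ have the form $-\bar\alpha w_i/w_j$ if $h<k$, and $\alpha w_i/w_j$ if $h>k$. Rescaling gives (R2), unless both directions occur and $\beta\ne0$.

In that exceptional case rescale so that $c\equiv-\bar\alpha$. Then $w_i/w_j=-\bar\alpha/\alpha\ne1$ for all $i\ne j$. This forces the layer to have two points and $\bar\alpha=\alpha$. Such a layer is also an L-layer, with $\phi_j=-\phi_i$, and we count it as one.

In an L-layer, $\alpha-a_{ij}=b_{ji}$ and $-b_{ij}/b_{ji}=\phi_i/\phi_j$. With the normalizations now fixed, (6) is therefore equivalent to (1), with $g$ depending only on cells.

If arrows ran both ways between two layers, both layers would be cells. Some pair between them would then carry both arrows, which is impossible. For three different layers, $D_2=0$ gives $g_{ij}g_{jk}=0$ when $\beta=0$. When $\beta\neq0$ it gives (2), by induction on $r$.

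Every arrow $i\to j$ has $\delta_{ij}=\delta_{ji}=\beta-\alpha_j$, so (A) gives (R1). This establishes Step 3.

Fix a cluster and a head $j$ in it. On the cluster put $f(i)=\delta_{ij}$ for $i\ne j$, and $f(j)=\beta-\kappa$. Then $f(i)=f(k)$ for each arrow $i\to k$:

* If $j\in\{i,k\}$, this is the formula for $\delta$ on an arrow.
* If $\{i,j\}$ is not flat, it is Lemma 2(2).
* If $\{i,j\}$ is flat, then $j\to i$ and $j\to k$, so both values are $\beta-\kappa$.

Hence $\delta_{ij}=\beta-\kappa$, and likewise $\delta_{ji}=\beta-\kappa$. Now let $i,j$ lie in different layers of the cluster, with neither a head. Choose an arrow $i\to k$. Lemma 2(2) gives $\delta_{ij}=\delta_{kj}=\beta-\kappa$. Thus $a_{ij}=\kappa-b_{ji}$ between any two layers within a cluster.

The condition $a_{ij}=a_{kj}$ between clusters is Lemma 2(3), and the formula for $d$ is (3). This establishes Step 4 and proves necessity.

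## 5. Every operator on the list is a solution

Let $R$ be given by Steps 1–4. Each pair is invertible and has one of the types in Lemma 1. It remains to check the three-index equations.

**The list is closed under the mirror.** Reverse the order of the layers, replace $\mu_i$ by $-\mu_i/\phi_i$, and rescale $e_i\mapsto\phi_ie_i$. This puts the mirror of an L-layer in the required form, with $\phi_i$ replaced by $1/\phi_i$. The mirror of a T-layer is a T-layer, and the two constant choices in (R2) are exchanged.

Each nonzero $g_{ij}$ is multiplied by $(b_{ji}-\alpha_i)/(\kappa-b_{ji})$. This factor depends only on the cell of $i$ and the direction of the arrow, and equals $-1$ if $i$ is a head. So (2) is preserved, with the opposite sign. Step 4 is mirror invariant. It therefore suffices to check (A)–(G).

**Triples not contained in one nation.** At most one of the three pairs has a nonzero $b$, $c$ or $d$. The only equations that do not vanish term by term are (C) and those involving $D_1$ and $D_3$. They follow from Step 4.

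From now on the triple lies in one nation. Call a pair *regular* if it is not contained in an S- or T-layer. Regular pairs satisfy (3), $\beta_{ij}=\beta$ and $m_{ij}=b_{ij}b_{ji}-xy$. Formulas (6) hold, and the arrows between two layers all point the same way. In a cluster, $\delta=\beta-\kappa$ on every pair not contained in an S-layer. This last fact gives **(A)**.

**(B).** We may assume $\{i,j\}$ is regular, and we show $B_{ijk}=0$. Inside an L-layer this follows by substitution. If $k$ shares a layer with exactly one of $i,j$, then $B_{ijk}=b_{ij}b_{ji}=0$. If $k$ is on the same side of both, then $B_{ijk}=b_{ik}(\beta-b_{ik})=0$. If $k$ is between them, every term vanishes.

**(C).** If $\{i,j\}$ and $\{j,k\}$ are both regular, the left side is $(b_{ij}-b_{jk})B_{ijk}$. If neither is regular, both terms vanish. If exactly one is irregular, with $b$-value $t\in\{x,y\}$, the left side is $\pm t\,b_{ik}(\beta-b_{ik})=0$.

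**(D).** Assume $\{i,j\}$ is regular. We first check $D_2=0$.

* Inside an L-layer, $D_2=B_{ijk}$.
* If $j$ shares a layer with exactly one of $i,k$, use (6). For an S-layer both terms vanish.
* If $j$ lies strictly between $i$ and $k$, and $\beta\ne0$, use (1) and (2).
* In all other cases both terms vanish.

Next we check $D_4=0$. If $\{j,k\}$ is regular and $j$ is a head, then $d_{jk}=-c_{jk}$. So $D_4=-D_2$ whenever $\{j,k\}$ is regular. If $\{j,k\}$ lies in an S-layer, then $c_{ij}=c_{ik}=0$. If it lies in a T-layer, then $c_{ij}=c_{ik}$. When this value is nonzero, (R2) gives $d_{jk}=b_{ij}-\bar\alpha$, so $D_4=0$.

Finally,
$$D_1-D_2=c_{ik}(\delta_{ji}-\delta_{jk}),\qquad D_3-D_4=c_{ik}(\delta_{ij}-\delta_{kj}).$$
Suppose $i\to k$. If $j$ lies in the same cluster, all four $\delta$'s equal $\beta-\kappa$. If it does not, then $D_1=D_3=0$ directly by Step 4.

**(E), (F), (G).** There are four cases.

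*Case 1: $\{i,j\}$ and $\{i,k\}$ are regular.* The identity $D_4=0$ for $(i,k,j)$ gives $X=b_{ik}c_{ij}$. Formula (3) gives $Y=b_{ik}(\alpha_i-b_{ki})$. Using (3) and $D_1=0$, the three left sides become
$$c_{ij}c_{ik}(\delta_{ji}-\delta_{ik}),\qquad c_{ij}b_{ik}(\beta_{ij}-\beta_{ik}),\qquad d_{ij}b_{ik}(\beta_{ij}-\beta_{ik}).$$
All three vanish.

*Case 2: only $\{i,k\}$ is regular.* Here $X=b_{ik}c_{ij}$ and $Y=\alpha b_{ik}$. For an S-layer all terms vanish. For a T-layer, (E) follows from (6) and $a_{ik}=a_{jk}$. The left sides of (F) and (G) are multiples of $b_{ik}(\beta-b_{ik})=0$.

*Case 3: only $\{i,j\}$ is regular.* Put $b=b_{ij}=b_{kj}$ and $b'=b_{ji}=b_{jk}$. Note that $c_{ij}c_{jk}=0$.

For an S-layer, $X=b'c_{ij}$ and $Y=\alpha^2$. By (3), the three left sides are $0$, $c_{ij}bb'$ and $d_{ij}bb'$, and these vanish.

For a T-layer, $Y=0$, and all terms vanish unless $i\to j$. If $i\to j$, then $\kappa=\alpha$, $d_{kj}=-c_{kj}$ and $a_{jk}=\alpha-b$. By (6), $X=\bar\alpha c_{ij}$. By (3), each left side is a multiple of $b+b'-\alpha-\bar\alpha=0$.

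*Case 4: neither pair is regular.* An S-layer is scalar. In a T-layer $Y=0$, so (F) and (G) hold, and (E) says that $z_{ijk}\in\{\alpha,-\bar\alpha\}$. This is automatic if $x=y$. Otherwise it holds because $c_{ij}=c_{jk}$ implies $c_{ik}=c_{ij}$.

**The Hecke relation.** For a regular pair, $\chi_{ij}=(z-x)(z-y)$. The first two identities in (3) say that $\chi_{ij}(R)|ij\rangle$ and $\chi_{ij}(R)|ji\rangle$ have no $|ii\rangle$ component. The same holds for $|jj\rangle$, so both vectors vanish. On a T-layer, $R-\bar\alpha$ maps into the span of the $|ii\rangle$, where $R=\alpha$. On an S-layer the relation is clear. Theorem A is proved. ∎

## 6. Normal forms in GL(n) type

Let $q\ne0,-1$ and $\beta=1-q$. A solution has *GL(n) type* if

* $(R-1)(R+q)=0$,
* $\dim\ker(R-1)=n(n+1)/2$, and
* it is skew-invertible, meaning that the partial transpose $(PR)^{t_1}$ is invertible.

Two operators are *isomorphic* if they are conjugate by $M\otimes M$ for a linear isomorphism $M$. We use three constructions.

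**Hecke sums** (compare [MM]). Given operators on $V_s\otimes V_s$ for $s=1,\dots,r$, and numbers $p_{st}\in\mathbb C^\times$, extend them to the tensor square of $\bigoplus V_s$ by
$$R(v\otimes w)=p_{st}\,w\otimes v+\beta\,v\otimes w,\qquad R(w\otimes v)=q\,p_{st}^{-1}\,v\otimes w$$
for $v\in V_s$, $w\in V_t$ and $s<t$.

**The operators $R_\Gamma$, for $q\ne1$.** Take a basis $v_0,\dots,v_{n-1}$ and a set $\Gamma\subset\{1,\dots,n-2\}$. Put $R_\Gamma=P+\beta\partial$, where $\partial(v_k\otimes v_k)=0$ and, for $k<l$,
$$\partial(v_k\otimes v_l)=-\partial(v_l\otimes v_k)=v_k\otimes v_l+\epsilon_{kl}\sum_{k<h<l}v_h\otimes v_{k+l-h}.$$
Here $\epsilon_{kl}=1$ if $\{k+1,\dots,l-1\}\subset\Gamma$, and $\epsilon_{kl}=0$ otherwise. The full set $\Gamma$ gives the Cremmer–Gervais matrix, and the empty set gives a Drinfeld–Jimbo matrix.

**The operators $R_{N,U}$, for $q=1$.** Take integers $N_1,\dots,N_m\ge0$ and a subspace $U\subset\mathbb C^m$. Let $V$ consist of the tuples of polynomials $(f_1,\dots,f_m)$, with $\deg f_s\le N_s$, whose coefficients of $t^{N_s}$ form a vector in $U$. Regard these tuples as functions on a disjoint union of $m$ lines. Define
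$$(RF)(p,p')=F(p',p)+b(p,p')\bigl(F(p,p')-F(p',p)\bigr). \tag{7}$$
Here $b(p,p')=1/(t-t')$ if $p,p'$ lie on the same line, with coordinates $t,t'$, and $b(p,p')=0$ otherwise. The divided difference has degree less than $N_s$ in each variable, so (7) preserves $V\otimes V$.

**Theorem B.** *A solution of GL(n) type is rime in some basis if and only if it is isomorphic to a Hecke sum of operators $R_\Gamma$ (when $q\ne1$) or of operators $R_{N,U}$ (when $q=1$).*

The proof extends to several lines the observation in [OP, §5] that strict rime bases are Lagrange interpolation bases.

*Proof.* **Reduction to clusters.** Let $R$ be rime of GL(n) type. For $i\ne j$, the matrix $(PR)^{t_1}$ has a row whose only possible nonzero entries are $a_{ij}$ and $d_{ji}$. The entry $d_{ji}$ lies in column $(j,j)$. So there are no scalar pairs, and distinct flat pairs are disjoint.

The operator $R$ is diagonalizable. The $2\times2$ block of a non-flat pair is not scalar, so its eigenvalues are $1$ and $-q$. A T-pair and its two points contribute the eigenvalues $\alpha,\alpha,b,b$, with $\alpha\ne b$. So they contribute the eigenvalue $1$ only twice. The multiplicity $n+\binom n2$ is therefore attained only if there are no flat pairs and all $\alpha_i=1$.

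Thus all layers have type L and colour 1. We may use a single nation with $(x,y)=(1,-q)$. If $q\ne1$, the clusters are intervals of layers, by (2). If $q=1$, choose the order so that they are. By Step 4, $R$ is a Hecke sum of its clusters.

A Hecke sum of rime operators is rime. So it remains to show that the clusters give exactly the operators $R_\Gamma$ and $R_{N,U}$, up to isomorphism and Hecke sums.

**Interpolation bases.** Consider an operator of the form (7), where $b$ has a simple pole on the diagonal. Suppose there are points $p_i$ and a basis $e_i$ such that $e_i(p_j)\ne0$ exactly when $i=j$. Evaluating (7) at the pairs $(p_k,p_l)$ shows that the operator is rime in this basis, with
$$\alpha_i=1,\qquad b_{ij}=b(p_i,p_j),\qquad a_{ij}=1-b_{ji},\qquad d=-c.$$
Moreover, $c_{ij}$ is a nonzero multiple of the derivative $e_j'(p_i)$.

**The case $q=1$.** Let the layers be $I_1,\dots,I_m$, and let $g_{ss'}$ be the constant from $I_s$ to $I_{s'}$. Let $H$ index the layers that point to no other layer. Put $N_s=|I_s|-1$ for $s\in H$, and $N_s=|I_s|$ otherwise. Put
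$$U=\Bigl\{u\in\mathbb C^m:\ u_s=-\sum_{s'\in H}g_{ss'}u_{s'}\ \text{ for all }s\notin H\Bigr\}.$$
For $i\in I_s$, let $p_i$ be the point $\mu_i$ on line $s$. Put $W_s=\prod_{i\in I_s}(t-\mu_i)$.

For $j\in I_{s'}$, let $e_j$ equal $W_{s'}/(t-\mu_j)$ on line $s'$, and $-g_{ss'}W_s$ on each other line $s$. These functions form an interpolation basis of $V$. Formula (7) gives $c_{ij}=-e_j'(p_i)/e_i(p_i)$. This equals $-1/(\mu_i-\mu_j)$ inside a layer and $g_{ij}$ between layers. So the cluster is isomorphic to $R_{N,U}$.

Conversely, every $U$ is a graph over some coordinate subspace $\mathbb C^H$. The same formulas then give a rime basis. Lines with $s\notin H$ and $N_s=0$ can be discarded without changing the operator.

**The case $q\ne1$.** Let the cluster have layers $I_1<\dots<I_m$. Any two adjacent layers are joined by arrows in exactly one direction. Let $o_s$ be the number of adjacent layers to which $I_s$ points. Put
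$$N_s=|I_s|+o_s-1,\qquad n_s=N_1+\dots+N_s,\qquad \Gamma=\{1,\dots,n-2\}\setminus\{n_1,\dots,n_m\}.$$
Here $n$ is the size of the cluster, $n_0=0$ and $n_m=n-1$.

View $v_k$ as a function on $m$ disjoint copies of $\mathbb C^\times$. On copy $s$ it equals $t^k$ if $n_{s-1}\le k\le n_s$, and zero otherwise. Summing a geometric series shows that $R_\Gamma$ has the form (7), with
$$b(p,p')=\begin{cases}\beta t'/(t'-t)&\text{if }p,p'\text{ lie on the same copy},\\ \beta&\text{if }p\text{ lies on an earlier copy},\\ 0&\text{if }p\text{ lies on a later copy}.\end{cases}$$
At three distinct points, the braid relation for (7) reduces to (B), (C) and their mirrors. These were checked in §5, so $R_\Gamma$ satisfies the braid relation.

For $i\in I_s$, let $p_i$ be the point $t=1/\phi_i$ on copy $s$. Then $b(p_i,p_j)=b_{ij}$.

After dividing by $t^{n_{s-1}}$ on copy $s$, an element of $V$ is a tuple of binary forms of degrees $N_s$. The value of each form at $\infty$ equals the value of the next at $0$. Call these common values *junction values*.

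The $s$-th form is determined by $N_s+1$ data: its values at the points of $I_s$, and its $o_s$ junction values towards the layers to which $I_s$ points. Treat the layers in an order in which heads come before tails. This shows that evaluation at the points $p_i$ is injective, hence bijective. Let $(e_i)$ be the dual basis.

Suppose $I_s$ points to an adjacent layer $I_{s'}$, and let $j\in I_{s'}$. The same recursion shows that $e_j$ vanishes on every copy from which no directed path leads to $s'$. On copy $s'$, it is therefore a nonzero form with $N_{s'}$ known zeros. So its junction value towards $s$ is nonzero. On copy $s$, it is then a nonzero form with $N_s$ known distinct zeros, and these must be simple. Hence $e_j'(p_i)\ne0$ for $i\in I_s$.

Thus $R_\Gamma$, in the basis $(e_i)$, is a rime solution with the same $\alpha,a,b$ as our cluster and the same arrows between adjacent layers. By Theorem A these data determine the solution up to rescaling, since the $m-1$ nonzero constants $g$ between adjacent layers can all be rescaled to 1. So the cluster is isomorphic to $R_\Gamma$.

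Every $\Gamma$ occurs. Its complement cuts $[0,n-1]$ into segments of lengths $N_1,\dots,N_m$. Let all arrows point to later layers, and take $|I_s|=N_s$ for $s<m$ and $|I_m|=N_m+1$. ∎

## 7. Which Belavin–Drinfeld triples can be rimed

Let $n\ge2$ and $q\ne0,\pm1$. Let $\varepsilon_k$ be the weight of $v_k$, and let $\pi_k=\varepsilon_{k-1}-\varepsilon_k$ be the simple roots. For $\eta=\varepsilon_k-\varepsilon_l$, let $E_\eta$ be the matrix unit sending $v_l$ to $v_k$.

A *Belavin–Drinfeld triple* is an isometric bijection $\tau:\Pi_1\to\Pi_2$ between sets of simple roots, with no periodic points. Extend $\tau$ additively to the positive roots spanned by $\Pi_1$. Write $\eta\prec\theta$ if $\theta=\tau^r\eta$ for some $r\ge1$.

A *BD matrix for $\tau$* is a solution with $(R-1)(R+q)=0$ and
$$PR=\Delta+\beta\sum_{\eta>0}E_{-\eta}\otimes E_\eta+\sum_{\eta\prec\theta}\bigl(u_{\eta\theta}E_{-\eta}\otimes E_\theta+u'_{\eta\theta}E_\theta\otimes E_{-\eta}\bigr). \tag{8}$$
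Here $\Delta$ is diagonal, invertible and equal to 1 on each $v_k\otimes v_k$. All the coefficients $u,u'$ are nonzero.

By Schedler's theorem, the Gerstenhaber–Giaquinto–Schack matrix of any triple, with any admissible multiparameters, satisfies the Yang–Baxter and Hecke relations. After scalar normalization it has the form (8); see [S1] and [S2, §2.3]. So the following theorem covers all these quantizations.

**Theorem C.** *A triple $\tau$ has a BD matrix that is rime in some basis if and only if $\tau\pi_k=\pi_{k+1}$ for all $\pi_k\in\Pi_1$. There are $2^{n-2}$ such triples. A given BD matrix is rime in some basis if and only if, after rescaling the $v_k$, it is a Hecke sum of operators $R_\Gamma$. The operators $R_\Gamma$ are pairwise non-isomorphic.*

Transposing the rime convention replaces $\tau$ by $\tau^{-1}$. The same triples appear in [OP, Lemma 3], as those whose classical $r$-matrix can have a one-sided symmetry under $P$.

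*Proof.* **BD matrices have GL(n) type.** The diagonal entry of $R$ at $v_k\otimes v_l$ is
$$1\ \ (k=l),\qquad\beta\ \ (k<l),\qquad0\ \ (k>l). \tag{9}$$
So $\operatorname{tr}R=n+\beta\binom n2$, which gives the required multiplicity.

Since $\tau$ has no periodic points, there is a linear form $h$ on weights with $h(\tau\pi)>h(\pi)$ for all $\pi\in\Pi_1$. Give $v_k\otimes v_l$ the degree $h(\varepsilon_l-\varepsilon_k)$. In $(PR)^{t_1}$, the terms $E_\eta\otimes E_\theta$ and $E_{-\theta}\otimes E_{-\eta}$ raise the degree. The terms $E_\eta\otimes E_\eta$ preserve the degree and lower $k$. So $(PR)^{t_1}$ is triangular with diagonal $\Delta$, and is invertible.

**Isomorphic BD matrices differ by a rescaling.** The stabilizer of a BD matrix in $GL(V)$ is an algebraic group. It contains the torus $\{\operatorname{diag}(1,t,\dots,t^{n-1})\}$, because $\tau$ preserves the heights of roots. A maximal torus of the stabilizer containing this torus is diagonal, and its weight spaces are the lines $\mathbb Cv_k$.

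Maximal tori are conjugate. So an isomorphism between two BD matrices can be chosen to permute these lines. By (9) and $\beta\ne0$, the permutation is trivial. The two matrices thus have nonzero entries in the same positions. By (8), they have the same order $\prec$, and hence the same triple.

**Conclusion.** For $k<h<l$, put $\eta=\varepsilon_k-\varepsilon_h$ and $\theta=\varepsilon_{k+l-h}-\varepsilon_l$. The terms with $\epsilon_{kl}$ in the definition of $R_\Gamma$ contribute
$$\beta\,\epsilon_{kl}\,(E_{-\eta}\otimes E_\theta-E_\theta\otimes E_{-\eta})$$
to $PR_\Gamma$. For the triple $\pi_j\mapsto\pi_{j+1}$, $j\in\Gamma$, we have $\eta\prec\theta$ exactly when $\epsilon_{kl}=1$. So $R_\Gamma$ is a BD matrix for this triple.

A Hecke sum of such operators, in the concatenated basis, is likewise a BD matrix for a restriction of the shift. All the assertions now follow from Theorem B and the two preceding steps. ∎

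In particular, the triple $\pi_1\mapsto\pi_3$ for $n=4$ cannot be rimed. This is the case treated by computer in [OP, Appendix C].
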